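\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{{\mathbb{S}^{N-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Cyl}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the phasefield limit\\
for fractional diffusion-reaction equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.}
We give a short proof of the theorem of Imbert and Souganidis according
to which rescaled bistable equations with a non-local, possibly
singular, diffusion generate fronts moving by anisotropic mean
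curvature. The proof uses only the standing wave. Traveling waves, decay
rates and exact correctors, which were assumptions of the original
theorem, are not needed, and the barrier is never extended away from the
front. We also correct the formula for the diffusion matrix of the
limiting motion.
\end{quote}

\section{Introduction}

The subject of this paper is the sharp interface limit of bistable
equations whose diffusion is an integral operator. Our purpose is to give
a simple proof of the convergence theorem of Imbert and Souganidis
\cite[Theorem~1]{is}, for all the potentials it covers and past the
singularities of the front.

\paragraph{The equations.}
For $t>0$ and $x\in\R^N$, $N\ge2$, we study
\begin{equation}\label{eq:rd}
\eps\eta\,\partial_t u^\eps-\I^\eps u^\eps+f(u^\eps)=0,\qquad
\I^\eps u(x)=\int\big(u(x+\eps z)-u(x)\big)J(z)\,dz .
\end{equation}
Integrals against $J$ are principal values at $z=0$. The potential $J$ is
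even, non-negative, and either \emph{singular} or \emph{regular}, which
means respectively
\[
J(z)=g\Big(\frac z{|z|}\Big)\frac1{|z|^{N+\alpha}}
\qquad\text{or}\qquad J\in C_c(\R^N),\quad J\not\equiv0,
\]
where $\alpha\in[1,2)$ and $g$ is continuous and positive. (In \cite{is},
symmetry and sign are stated for singular potentials and used tacitly for
regular ones.) In the regular case we set $\alpha=2$. The time scale is
given by
\[
\eta=\eps\quad\text{if }\alpha>1,\qquad
\eta=\eps|\ln\eps|\quad\text{if }\alpha=1 .
\]
The case $\alpha=1$ comes from the Peierls--Nabarro model of
dislocations, and the regular case from Ising models with Kac potentials.

\paragraph{Phasefield theory.}
For the Allen--Cahn equation, convergence to mean curvature motion was
proved by Chen \cite{chen} for smooth fronts and by Evans, Soner and
Souganidis \cite{ess} for all times. General methods were developed in
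\cite{bss,bs}. Katsoulakis and Souganidis \cite{ks} treated anisotropic
Ising models by means of correctors, and Caffarelli and Souganidis
\cite{cs} treated fractional threshold dynamics.

Equation \eqref{eq:rd} was studied in \cite{is}. The proof there assumes
a family of traveling waves and of exact correctors. It computes the
limit of an averaged oscillating term by a separate argument for each type
of potential, and it extends the barrier to the whole space. For
$g\equiv1$, Patrizi and Vaughan \cite{pv1} gave a detailed new proof of
the averaging step, by decomposing the domain of integration and using the
asymptotics of the wave. They applied it to nested dislocation loops when
$\alpha=1$ \cite{pv2}. For $\alpha<1$, which lies outside the theorem of
\cite{is}, we refer to Hasani and Patrizi \cite{hp}.

\paragraph{Description of the proof.}
Three observations shorten the argument.

First, a barrier has to satisfy only an inequality, and so does its
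corrector. This inequality has a smooth solution, independent of $\eps$
and constant outside a compact set, by the Hahn--Banach theorem
(Lemma~\ref{lem:hb}). Solutions can be patched by a partition of unity.
No estimate on correctors is required.

Second, the oscillating term converges before it is averaged
(Lemma~\ref{lem:osc}). The derivative of the wave is positive and has
finite mass across the front, so the shell $|z|\sim R$ contributes
$O(R^{1-\alpha})$. If $\alpha>1$ these contributions are summable over
dyadic $R$. If $\alpha=1$ they are asymptotically equal, and the factor
$|\ln\eps|$ counts the shells.

Third, interactions at a fixed distance are $o(\eta)$. We can therefore
compare $u^\eps$ with the barrier in a thin strip, by looking at a first
contact point. The cut-off at the edge of the strip is harmless because
$f$ increases near its stable zeros.

The ansatz ``wave plus corrector'' and the comparison with smooth fronts
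come from \cite{ks,bs,is}; see also \cite{evans}. We borrow an
exponentially decaying perturbation from Fife and McLeod \cite{fm} and the
treatment of vanishing gradients from Barles and Georgelin \cite{bg}.
De~Gennaro \cite{dg} also verifies the viscosity inequalities by local
barriers and shrinking balls, for a time-fractional equation. An
unaveraged limit is used in \cite{hp} for $\alpha<1$. Lemma~\ref{lem:hb}
combines the classical duality between approximate correctors and
invariant measures with the Perron--Frobenius argument.

\paragraph{Additional comments.}
Our hypotheses are weaker than those of \cite{is}. Our conclusion is the
same, except that the formulae printed there for the diffusion matrix have
to be corrected. They lack a numerical factor and, for anisotropic
potentials with $\alpha>1$, a term containing the derivative of the wave
with respect to the direction. The matrix \eqref{eq:gk} below has the form
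found in \cite{ks}, and it agrees with \cite{pv1} when $g\equiv1$.

\paragraph{Organization of the article.}
Section~\ref{sec:prelim} collects the assumptions and solves the corrector
inequality. In Section~\ref{sec:main} we state the theorem and reduce it
to a propagation property, which is proved in Section~\ref{sec:barrier}.
The limit of the oscillating term is computed in Section~\ref{sec:osc}.
The appendix, which is not used in the proof, compares our matrix with
that of \cite{is}.

\paragraph{Notation.}
For $e\in\Sph$, $P_e=I-e\otimes e$ is the projection onto $e^\perp$. A dot
denotes the derivative in the variable $r\in\R$, $D$ the gradient in $x$,
and $D_e$ the tangential gradient on $\Sph$. The open ball of center $x$
and radius $\rho$ is $B_\rho(x)$. Constants $C$ do not depend on $\eps$.

\section{Preliminaries}\label{sec:prelim}

In this section we state the two assumptions, draw their consequences for
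the linearized equation, and describe the limiting motion.

\subsection{Fractional diffusion-reaction equations}

A continuous initial datum with values between two zeros of $f\in C^1$
gives a unique solution of \eqref{eq:rd} with values in the same interval.
It is continuous for $t\ge0$ and classical for $t>0$. These are standard
consequences of Duhamel's formula and of the maximum principle.

The scaling is such that
\begin{equation}\label{eq:tail}
\int\min(1,\eps^2|z|^2)\,J(z)\,dz=O(\eps^\alpha)=o(\eta).
\end{equation}
For fixed $\rho>0$, let $\I^\eps_\rho$ be the operator $\I^\eps$ with the
integral restricted to $|\eps z|<\rho$. Suppose that $u^\eps\ge V$ on
$(t',t]\times B_\rho(x)$ for some $t'<t$, with equality at $(t,x)$. Then
$\partial_tu^\eps\le\partial_tV$ and $\I^\eps_\rho u^\eps\ge\I^\eps_\rho V$
at this point, whenever the right hand sides exist. By \eqref{eq:rd} and
\eqref{eq:tail},
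\begin{equation}\label{eq:contact}
\eps\eta\,\partial_tV-\I^\eps_\rho V+f(u^\eps)\ge-C\eps^\alpha
\quad\text{at }(t,x).
\end{equation}

\subsection{Bistable non-linearity and standing wave}

For $v:\R\to\R$ and $e\in\Sph$, set
$\I_ev(r)=\int(v(r+e\cdot z)-v(r))J(z)\,dz$.

\begin{assumption}[Non-linearity]\label{as:f}
The function $f$ is $C^1$ and has two zeros $m_-<m_+$ with $f'(m_\pm)>0$.
\end{assumption}

\begin{assumption}[Standing wave]\label{as:q}
There is a continuous function $q(r,e)$ on $\R\times\Sph$, increasing and
differentiable in $r$, such that
\[
\I_eq=f(q),\qquad q(r,e)\to m_\pm\ \text{ as }r\to\pm\infty,
\text{ uniformly in }e .
\]
Moreover $D_eq$ is bounded, and Lipschitz continuous in $e$ uniformly in
$r$.
\end{assumption}

These conditions are part of what Assumptions~1 and~2 of \cite{is} require
of $f$ and of the standing wave, denoted there by $q^0$.

\paragraph{Reduced operator and resolvent.}
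In the singular case, polar coordinates give
\[
\I_e=-c_\alpha h(e)(-\Delta)^{\alpha/2},\qquad
h(p)=\frac12\int_\Sph|p\cdot\theta|^\alpha g(\theta)\,d\theta ,
\]
where $c_\alpha>0$, and $h$ is positive and Lipschitz continuous on
$\Sph$. In the regular case $\I_ev=j_e*v-\|J\|_1v$, where
$j_e(s)=\int_{\{e\cdot z=s\}}J$ is even in $s$, jointly continuous and
compactly supported.

Fix $\lambda>\max_{[m_-,m_+]}|f'|$. The inverse of $\lambda-\I_e$ is the
convolution with an even finite measure $G_e$ which \emph{dominates an
everywhere positive density}. Indeed, in the singular case
$G_e=\int_0^\infty\exp(-\lambda t)p_t\,dt$, where $p_t>0$ is the heat kernel
of $\I_e$. In the regular case
$G_e=\sum_{n\ge0}(\lambda+\|J\|_1)^{-n-1}j_e^{*n}$, and $j_e*j_e>0$ near
$0$. By the maximum principle,
\begin{equation}\label{eq:res}
q=G_e*(\lambda q-f(q)).
\end{equation}
In particular $q$ is strictly increasing in $r$.

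\begin{lem}[Regularity of the wave]\label{lem:q}
The functions $\dot q$ and $D_eq$ are bounded and continuous on
$\R\times\Sph$, and $D_eq\to0$ as $|r|\to\infty$, uniformly in $e$. With
$w=\lambda-f'(q)>0$,
\begin{equation}\label{eq:qdot}
\dot q=G_e*(w\dot q)>0 .
\end{equation}
In the singular case, $D_eq(\cdot,e)$ is bounded in $C^{0,\gamma}(\R)$ for
each $\gamma\in(\alpha-1,1)$.
\end{lem}

\begin{proof}
The function $D_eq$ is a uniform limit of difference quotients in $e$,
which are continuous and vanish as $|r|\to\infty$, uniformly in $e$.

In the regular case, differentiating the equation gives
$(\|J\|_1+f'(q))\dot q=j_e*dq$, where $dq$ is the Stieltjes measure of
$q(\cdot,e)$. The right hand side is bounded, jointly continuous and
positive. Hence $\|J\|_1+f'$ is positive on $(m_-,m_+)$. It is also
positive at $m_\pm$, so $\dot q$ is bounded and continuous.

In the singular case we use the linear estimates
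\cite[Propositions~2.8 and~2.9]{sil}: if $v$ is bounded and
$(-\Delta)^{\alpha/2}v=k$ in $\R$, then
\[
\|v\|_{C^{0,\gamma}}\le C(\|v\|_\infty+\|k\|_\infty),\qquad
\|v\|_{C^{1,\gamma}}\le C(\|v\|_\infty+\|k\|_{C^{0,\gamma}}).
\]
Applied in turn with $k=-f(q)/(c_\alpha h(e))$, they bound $q(\cdot,e)$ in
$C^{1,\gamma}$. So $\dot q$ is bounded and, as a uniform limit of
difference quotients, jointly continuous. The first estimate also gives
$\|q(\cdot,e)-q(\cdot,e')\|_{C^{0,\gamma}}\le C|e-e'|$, which is the last
claim.

In both cases \eqref{eq:qdot} follows by differentiating \eqref{eq:res}.
\end{proof}

\begin{rem}\label{rem:exist}
Let $J$ be singular with $g$ smooth, and let $f(u)=u^3-u$. Then
Assumption~\ref{as:q} holds with $q(r,e)=q_*(r/h(e)^{1/\alpha})$, where
$q_*$ is the one dimensional layer solution, because
$|\dot q_*|+|\ddot q_*|\le C(1+|r|)^{-1-\alpha}$; see \cite{cabre} and
\cite[Lemma~2.1]{pv1}. So Theorem~\ref{thm:main} is unconditional for the
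standing example of \cite{is}. This wave approaches $m_\pm$ like
$|r|^{-\alpha}$, more slowly than is assumed in \cite[(13)]{is}.
\end{rem}

\subsection{Linearized standing wave equation}

Let $\Lin_eQ=-\I_eQ+f'(q(\cdot,e))Q$.

\begin{lem}[The corrector inequality]\label{lem:hb}
Fix $e\in\Sph$. Let $b$ be continuous on $[-\infty,+\infty]$ with
$\int b\,\dot q\,dr<0$. Then there is $Q\in\R+C_c^\infty(\R)$ such that
$\Lin_eQ+b<0$.
\end{lem}

\begin{proof}
If not, the subspace $\Lin_e(\R+C_c^\infty)$ of $C([-\infty,+\infty])$
misses the open convex set $\{v:v<-b\}$. The Hahn--Banach theorem then
gives a probability measure $\nu$ on $[-\infty,+\infty]$ which vanishes on
this subspace and satisfies $\int b\,d\nu\ge0$.

Let $\nu_0$ be the restriction of $\nu$ to $\R$. For $Q\in C_c^\infty$, the
function $\Lin_eQ$ vanishes at $\pm\infty$. Hence
$(\lambda-\I_e)\nu_0=w\nu_0$ in the sense of distributions, that is,
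$\nu_0=G_e*(w\nu_0)$. By \eqref{eq:qdot}, the same equation holds for
$\nu_1=\nu_0-k\dot q\,dr$, where we choose $k$ so that $\nu_1(\R)=0$.

Suppose that $\nu_1\ne0$. Its positive and negative parts are then both
non-zero. Since $G_e$ dominates a positive density, the inequality
$|\nu_1|\le G_e*(w|\nu_1|)$ is not an equality. Integrating it against
$w\dot q>0$ gives the contradiction
\[
\int w\dot q\,d|\nu_1|<\int\big(G_e*(w\dot q)\big)\,w\,d|\nu_1|
=\int w\dot q\,d|\nu_1| .
\]
Thus $\nu_0=k\dot q\,dr$. Now take $Q=1$. Since $\int f'(q)\dot q\,dr=0$
and $f'(m_\pm)>0$, the measure $\nu$ has no mass at $\pm\infty$. Hence
$k>0$ and $\int b\,d\nu=k\int b\,\dot q\,dr<0$, a contradiction.
\end{proof}

\subsection{Geometric motion}\label{sec:geom}

If $\alpha>1$, which includes the regular case, let
\[
M(r,e)=\frac12\int\big\{\dot q\;z\otimes z+D_eq\otimes z+z\otimes D_eq\big\}
J(z)\,dz ,
\]
where $\dot q$ and $D_eq$ are evaluated at $(r+e\cdot z,e)$. If
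$\alpha=1$, let
\[
M(r,e)=\frac{m_+-m_-}2\int_{\Sph\cap e^\perp}\theta\otimes\theta\;
g(\theta)\,d\theta .
\]
The mobility and the diffusion matrix are given by the Green--Kubo formulae
\begin{equation}\label{eq:gk}
\mu(e)=\Big(\int\dot q(r,e)^2\,dr\Big)^{-1},\qquad
A(e)=\int\dot q(r,e)M(r,e)\,dr .
\end{equation}
We shall see in Lemma~\ref{lem:osc} that $M$ is bounded and continuous.
Since $\int_{|r|>R}\dot q\,dr\to0$ as $R\to\infty$, uniformly in $e$, the
functions $\mu$ and $A$ are continuous. The level-set equation is
\begin{equation}\label{eq:amcm}
\partial_tu=F(Du,D^2u),\qquad
F(p,X)=\mu(e)\Tr\big(A(e)P_eXP_e\big),\quad e=\frac p{|p|}.
\end{equation}
It is understood in the viscosity sense. For supersolutions, $F$ is
replaced at $p=0$ by its lower semi-continuous envelope $F_*$.

We use the following classical facts \cite{cgg,ggis,bss}, valid when
$\mu P_eAP_e$ is continuous and non-negative. Each uniformly continuous
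initial datum gives a unique solution $u$ which is uniformly continuous for
bounded times. The function $\min(u^+,1)$ is also a solution. A bounded
uniformly continuous solution which lies below a bounded lower
semi-continuous supersolution at $t=0$ does so for all times.

\section{The convergence result}\label{sec:main}

We state the theorem and derive it from a local propagation property.

\subsection{Statement of the main result}

\begin{thm}[Convergence to anisotropic mean curvature motion]\label{thm:main}
Let $J$ be singular or regular, and let Assumptions~\ref{as:f}
and~\ref{as:q} hold. Then $P_eA(e)P_e\ge0$ for all $e$.

Let $d_0$ be uniformly continuous, and let $u$ solve \eqref{eq:amcm} with
$u(0,\cdot)=d_0$. Let $u^\eps$ solve \eqref{eq:rd} with continuous initial
data $u_0^\eps:\R^N\to[m_-,m_+]$ such that $u_0^\eps\to m_\pm$ locally
uniformly in $\{\pm d_0>0\}$. Then, as $\eps\to0$,
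\[
u^\eps\to m_+\ \text{ in }\{u>0\},\qquad
u^\eps\to m_-\ \text{ in }\{u<0\},
\]
locally uniformly.
\end{thm}

The data of \cite{is}, where $d_0$ is a signed distance function and
$u^\eps_0=q(d_0/\eps,Dd_0)$, are a particular case.

Given any family of solutions $u^\eps$ with values in $[m_-,m_+]$, let
$\Omega$ be the largest relatively open subset of $[0,\infty)\times\R^N$ in
which $u^\eps\to m_+$ locally uniformly. The next result is proved in
Section~\ref{sec:barrier}, without using the sign of $A$.

\begin{prop}[Propagation]\label{prop:prop}
Let $\Cyl=[t_1,t_2]\times\bar B$, where $0\le t_1<t_2$ and $B$ is an open
ball. Let $\phi(t,x)$ be a smooth function such that
\begin{enumerate}[label=(\roman*)]
\item\label{speed} \textbf{(Speed)} $D\phi\ne0$ and
$\partial_t\phi<F(D\phi,D^2\phi)$ on $\Cyl\cap\{\phi=0\}$;
\item\label{init} \textbf{(Initial condition)} $u^\eps\to m_+$ uniformly on
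$\Cyl\cap\{\phi\ge0,\ t=t_1\}$;
\item\label{lat} \textbf{(Lateral condition)}
$\Cyl\cap\{\phi\ge0,\ x\in\partial B\}\subset\Omega$.
\end{enumerate}
Then $u^\eps\to m_+$ uniformly on compact subsets of $\Cyl\cap\{\phi>0\}$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

We show that the lower semi-continuous function $\chi=\mathbf 1_\Omega$ is a
supersolution of \eqref{eq:amcm}. Let $\varphi$ be smooth, and let
$\chi-\varphi$ have a local minimum at $(t_0,x_0)$, $t_0>0$. We may assume
that the minimum is strict and that $\varphi(t_0,x_0)=0$.

\medskip\noindent\textbf{Step 1: non-zero gradient.}
If $D\varphi(t_0,x_0)\ne0$, then $\chi$ is not constant near $(t_0,x_0)$,
so $(t_0,x_0)\notin\Omega$. Suppose that
$\partial_t\varphi<F(D\varphi,D^2\varphi)$ at this point. This inequality
and $D\varphi\ne0$ persist in a small cylinder $\Cyl$ centered at
$(t_0,x_0)$. Since the minimum is strict, there is $c>0$ such that
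$\varphi<-c$ on the compact set $\partial\Cyl\setminus\Omega$.
Proposition~\ref{prop:prop} with $\phi=\varphi+c$ gives
$(t_0,x_0)\in\Omega$, a contradiction. Hence
$\partial_t\varphi\ge F(D\varphi,D^2\varphi)$ at $(t_0,x_0)$.

This applies in particular to the stationary solutions
$q(e\cdot x/\eps,e)$, for which $\Omega=\{e\cdot x>0\}$. Testing at $x_0=0$
with $e\cdot x-(\xi\cdot x)^2$, where $\xi\perp e$, gives
$A(e)\xi\cdot\xi\ge0$. This is the first assertion of the theorem.

\medskip\noindent\textbf{Step 2: shrinking balls.}
Fix $\beta>\max_e|F(e,-2I)|$. We apply Proposition~\ref{prop:prop} with
$\phi=s^2-\beta(t-t_1)-|x-x_0|^2$, $B=B_{2s}(x_0)$ and
$t_2=t_1+s^2/(2\beta)$. For any $t_1\ge0$, $x_0$ and $s>0$, it shows that
\begin{multline}\label{eq:balls}
u^\eps(t_1,\cdot)\to m_+\text{ uniformly on }\bar B_s(x_0)\\
\Longrightarrow\quad u^\eps\to m_+\text{ uniformly on }
\Big[t_1,t_1+\frac{s^2}{2\beta}\Big]\times\bar B_{s/2}(x_0).
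\end{multline}
Taking $t_1=0$, we get $\chi(0,\cdot)=1$ on $\{d_0>0\}$.

It also follows that $\partial_t\varphi\ge0$ at $(t_0,x_0)$ if $D\varphi$
and $D^2\varphi$ both vanish there. Otherwise, for small $s$ and
$t_1=t_0-s^2/(4\beta)$, Taylor's formula gives $\varphi(t_1,\cdot)>0$ on
$\bar B_s(x_0)$, hence $\chi(t_1,\cdot)>\chi(t_0,x_0)$ on this ball. Thus
$\Omega$ contains $\{t_1\}\times\bar B_s(x_0)$ but not $(t_0,x_0)$, contrary
to \eqref{eq:balls}.

\medskip\noindent\textbf{Step 3: arbitrary test functions.}
These two cases suffice, by the following argument of \cite{bg}. The
function $\chi(t,x)-\varphi(t,y)+n|x-y|^4$ has local minimum points
$(t_n,x_n,y_n)\to(t_0,x_0,x_0)$. If $x_n\ne y_n$, then
$D\varphi(t_n,y_n)\ne0$ and Step~1 applies to $\varphi(t,x-x_n+y_n)$. If
$x_n=y_n$, then $D\varphi=0$ and $D^2\varphi\le0$ at $(t_n,y_n)$. Step~2
applied to $\varphi(t,y_n)-n|x-y_n|^4$ then gives
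$\partial_t\varphi\ge0\ge F_*(0,D^2\varphi)$ there. In both cases
$\partial_t\varphi\ge F_*(D\varphi,D^2\varphi)$ at $(t_n,y_n)$, and we let
$n\to\infty$.

\medskip\noindent\textbf{Step 4: conclusion.}
By Step~2, $\min(u^+,1)\le\chi$ at $t=0$. By comparison this holds for all
times, so $\{u>0\}\subset\Omega$. For the other limit we apply this result
to $-u^\eps$. The non-linearity becomes $-f(-\,\cdot)$, the wave
$-q(-r,-e)$, the coefficients $\mu(-e)$ and $A(-e)$, and the level-set
solution $-u$. \qed

\section{Construction of the barrier}\label{sec:barrier}

This section contains the proof of Proposition~\ref{prop:prop}.

\paragraph{A strip along the front.}
Let $d$ be a smooth function which has the sign of $\phi$ and equals, near
$\Cyl\cap\{\phi=0\}$, the signed distance from $x$ to
$\{\phi(t,\cdot)=0\}$. We write $e=Dd(t,x)$ and $X=D^2d(t,x)$. On
$\Cyl\cap\{\phi=0\}$ we have $\partial_td=\partial_t\phi/|D\phi|$ and
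$X=P_eD^2\phi\,P_e/|D\phi|$. Define a strip and a plateau by
\[
\Sigma=\Cyl\cap\{0\le d\le5\sigma\},\qquad\Pi=\Cyl\cap\{d\ge3\sigma\}.
\]
By \ref{speed}, for every small $\sigma>0$,
\begin{equation}\label{eq:d}
|Dd|=1\quad\text{and}\quad\partial_td<\mu(e)\Tr(A(e)X)
\qquad\text{near }\Sigma .
\end{equation}
It is enough to prove that $u^\eps\to m_+$ uniformly on $\Pi$.

By \ref{lat}, there is a smaller concentric ball $B'\subset B$ such that
\begin{equation}\label{eq:collar}
u^\eps\to m_+\quad\text{uniformly on }\Cyl\cap\{d\ge0,\ x\notin B'\}.
\end{equation}
Fix a smooth function $\zeta(t,x)\ge0$ such that
\begin{align*}
\zeta&=0&&\text{on }\Cyl\cap\{\sigma\le d\le4\sigma,\ x\in B'\},\\
\zeta&\ge m_+-m_-+1&&\text{near }
\Sigma\cap\{d=0\text{ or }d=5\sigma\text{ or }x\in\partial B\}.
\end{align*}
We call $(t,x)$ an \emph{inner point} of a set if this set contains every
$(t',x')$ with $t'\in[t_1,t_2]$, $|t'-t|<\rho$ and $|x'-x|<\rho$. We fix
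$\rho>0$ so small that Lemma~\ref{lem:osc} below applies and
\begin{itemize}
\item the points of $\Sigma$ where $\zeta<m_+-m_-+1$ are inner points of
$\Sigma$;
\item the points of $\Pi$ where $d\ge4\sigma$ and $x\in B'$ are inner
points of $\Pi$.
\end{itemize}

\paragraph{The oscillating term and its corrector.}
For $r\in\R$ and $(t,x)\in\Sigma$, let
$\ell(z)=\eps^{-1}(d(t,x+\eps z)-d(t,x))$ and
\[
a_\eps(r,t,x)=\frac1\eta\int_{|\eps z|<\rho}
\Big\{q\big(r+\ell(z),Dd(t,x+\eps z)\big)-q(r+e\cdot z,e)\Big\}J(z)\,dz .
\]
The proof of the next lemma is postponed to Section~\ref{sec:osc}.

\begin{lem}[Limit of the oscillating term]\label{lem:osc}
The matrix $M$ is bounded and continuous on $\R\times\Sph$. If $\rho$ is
small, then as $\eps\to0$ the functions $a_\eps$ stay bounded on
$\R\times\Sigma$ and converge locally uniformly to $\Tr(M(r,e)X)$.
\end{lem}

\begin{lem}[Choice of the corrector]\label{lem:Q}
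There are $c>0$ and a smooth function $Q(r,t,x)$, independent of $\eps$ and
bounded together with its derivatives, such that for small $\eps$
\begin{equation}\label{eq:Q}
\Lin_eQ+\dot q(r,e)\,\partial_td-a_\eps\le-c\quad\text{on }\R\times\Sigma .
\end{equation}
\end{lem}

\begin{proof}
The functions $b_\eps=\dot q\,\partial_td-a_\eps$ are bounded by a constant
$C_0$ and converge locally uniformly to a continuous function $b$. By
\eqref{eq:d},
\[
\int b\,\dot q\,dr=\mu(e)^{-1}\partial_td-\Tr(A(e)X)<0 .
\]
Fix $(t_0,x_0)\in\Sigma$ and let $e_0=Dd(t_0,x_0)$. Since $\dot q$ is
integrable, we can find $c>0$ and a continuous function
$\bar b\ge b(\cdot,t_0,x_0)$, equal to $C_0$ for large $|r|$, such that
$\int(\bar b+3c)\,\dot q(r,e_0)\,dr<0$. Lemma~\ref{lem:hb} gives $Q_0(r)$
with $\Lin_{e_0}Q_0+\bar b<-3c$. For $(t,x)$ near $(t_0,x_0)$ and small
$\eps$, we have $b_\eps\le\bar b+c$ and $\Lin_eQ_0\le\Lin_{e_0}Q_0+c$ on all
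of $\R$. So $Q_0$ satisfies \eqref{eq:Q} near $(t_0,x_0)$.

The operator $\Lin_e$ acts only on $r$, and \eqref{eq:Q} is preserved by
convex combinations. A finite partition of unity in $(t,x)$ therefore
yields $Q$.
\end{proof}

\paragraph{The barrier.}
Fix $\kappa>0$ with $3\kappa<f'(m_\pm)$. Since $\dot q$ is positive and
continuous, and $q\to m_\pm$ uniformly, there is $\Lambda>0$ such that
\begin{equation}\label{eq:kappa}
\Lambda\dot q+f'(q)\ge3\kappa\quad\text{on }\R\times\Sph .
\end{equation}
Let $\delta>0$ be any number so small that $|f'(v)-f'(v')|\le\kappa$
whenever $v\in[m_-,m_+]$ and $|v-v'|\le2\delta$. In particular $f$ is
strictly increasing on $[m_\pm-2\delta,m_\pm+2\delta]$. On $\Sigma$ we
define
\begin{gather*}
U(t,x)=q(r,e)+\eta\,Q(r,t,x)-\omega(t),\\
r=\frac{d(t,x)-2\sigma}\eps+\frac\Lambda\kappa\,\omega(t),\qquad
\omega(t)=\delta\exp\Big(-\frac{\kappa(t-t_1)}{\eps\eta}\Big).
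\end{gather*}
Uniformly over the inner points of $\Sigma$, we have
\begin{align*}
\eps\eta\,\partial_tU&=\eta\,\dot q\,\partial_td
 +\omega\big(\kappa-\Lambda\dot q+O(\eta)\big)+o(\eta),\\
\I^\eps_\rho U&=f(q)+\eta\,a_\eps+\eta\,\I_eQ+o(\eta),\\
f(U)&\le f(q)+\eta f'(q)Q+\omega\big(\kappa-f'(q)\big)+o(\eta).
\end{align*}
The first line is the chain rule. The third is the mean value theorem,
applied between $q$ and $q+\eta Q$ and then between $q+\eta Q$ and $U$. In
the second line, the wave contributes $f(q)+\eta a_\eps+O(\eps^\alpha)$, by
its equation and \eqref{eq:tail}. As for the corrector, the function
\[
z\mapsto Q(r+\ell(z),t,x+\eps z)-Q(r+e\cdot z,t,x)
\]
is bounded in $C^2$ and is $O(\eps|z|+\eps|z|^2)$. Its even part is thus
dominated by $C\min(1,|z|^2)$, and its integral against $J$ tends to $0$.

Combining the three lines with \eqref{eq:Q} and \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:sub}
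\eps\eta\,\partial_tU-\I^\eps_\rho U+f(U)\le-c\eta+o(\eta).
\end{equation}

\paragraph{Comparison in the strip.}
We claim that, for small $\eps$,
\[
\text{(a)}\quad u^\eps>U-\zeta\ \text{ on }\Sigma,\qquad\qquad
\text{(b)}\quad u^\eps>m_+-2\delta\ \text{ on }\Pi .
\]
Since $\delta$ is arbitrarily small, (b) proves the proposition.

Both inequalities hold at time $t_1$ by \ref{init}, because
$U(t_1,\cdot)\le m_+-\delta+O(\eta)$. If the claim is false, by compactness
there is a first time $t>t_1$ at which one of them fails.

At time $t$, inequality (a) is still strict at the non-inner points of
$\Sigma$, where $\zeta\ge m_+-m_-+1$. It holds with $\ge$ at the inner
points, by continuity in time. Next, (b) is still strict at the non-inner
points of $\Pi$. Indeed, either $x\notin B'$ and \eqref{eq:collar} applies,
or $x\in B'$ and $3\sigma\le d\le4\sigma$, so that
$u^\eps\ge U\ge m_+-\delta-o(1)$. At the inner points of $\Pi$, (b) holds
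with $\ge$. Hence equality occurs in (a) or in (b) at an inner point
$(t,x)$ of the corresponding set, and \eqref{eq:contact} applies there.

Equality in (b) gives $f(m_+-2\delta)\ge-C\eps^\alpha$, which is false for
small $\eps$.

Suppose that equality occurs in (a). By \eqref{eq:tail},
$\eps\eta\,\partial_t\zeta-\I^\eps_\rho\zeta=o(\eta)$. Subtracting
\eqref{eq:sub} from \eqref{eq:contact} with $V=U-\zeta$, we find
\[
f(u^\eps)-f(U)\ge c\eta-o(\eta)>0\quad\text{at }(t,x).
\]
In particular $\zeta(t,x)>0$. There are two possibilities.
\begin{itemize}
\item If $d<\sigma$, then $m_-\le u^\eps<U\le m_-+o(1)$.
\item If $d>4\sigma$ or $x\notin B'$, then
$m_+-2\delta\le u^\eps<U\le m_++o(1)$, by the weak form of (b) or by
\eqref{eq:collar}.
\end{itemize}
In both cases $f$ increases on $[u^\eps,U]$, a contradiction. This proves
the claim and Proposition~\ref{prop:prop}. \qed

\section{Proof of Lemma~\ref{lem:osc}}\label{sec:osc}

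We omit the second argument of $q$ when it equals $e$. All bounds are
uniform in $(r,t,x)\in\R\times\Sigma$.

\medskip\noindent\textbf{Step 1: Taylor expansion.}
Write $\ell(z)=e\cdot z+\eps W(z)$. For $|\eps z|<\rho$,
\begin{gather*}
W(z)=\tfrac12Xz\cdot z+O(\eps|z|^3),\qquad|DW(z)|\le C|z|,\\
Dd(t,x+\eps z)=e+\eps Xz+O(\eps^2|z|^2).
\end{gather*}
Since $D_eq$ is bounded and Lipschitz continuous in $e$, \eqref{eq:tail}
gives
\[
a_\eps=\frac\eps\eta\int_{|\eps z|<\rho}H_\eps(z)J(z)\,dz+o(1),
\]
where
\begin{gather*}
H_\eps(z)=K_\eps(z)W(z)+\big\{D_eq(r+\ell(z))-D_eq(r)\big\}\cdot Xz,\\
K_\eps(z)=\int_0^1\dot q\big(r+e\cdot z+\tau\eps W(z)\big)\,d\tau\ge0 .
\end{gather*}
We have inserted the odd function $D_eq(r)\cdot Xz$, whose integral against
$J$ vanishes on every shell centered at $0$.

\medskip\noindent\textbf{Step 2: estimate on a shell.}
By Lemma~\ref{lem:q}, $|H_\eps|J$ has a fixed integrable majorant on each
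bounded set. In the singular case it is $C|z|^{1+\gamma-N-\alpha}$, with
$\gamma>\alpha-1$.

The derivative of $e\cdot z+\tau\eps W(z)$ in the direction $e$ is
$1+O(\eps|z|)$, which is at least $1/2$ if $\rho$ is small. Hence the
integral of $K_\eps$ on any segment parallel to $e$ is at most
$2(m_+-m_-)$. By Fubini's theorem, $\int_{|z|<R}|H_\eps|\,dz\le CR^{N+1}$
for $R\le\rho/\eps$. Since $J\le C|z|^{-N-\alpha}$, this gives
\begin{equation}\label{eq:shell}
\int_{R/2<|z|<R}|H_\eps|\,J\,dz\le CR^{1-\alpha}
\qquad\text{for }R\le\rho/\eps .
\end{equation}

\medskip\noindent\textbf{Step 3: the case $\alpha>1$.}
Here $\eta=\eps$, and $H_\eps$ converges, locally uniformly in all
variables, to
\[
H_0(z)=\tfrac12\dot q(r+e\cdot z)\,Xz\cdot z
+\big\{D_eq(r+e\cdot z)-D_eq(r)\big\}\cdot Xz .
\]
The bounds of Step~2 also hold for $H_0$, for all $R$, all $e$ and all
symmetric $X$ in a bounded set. The right hand side of \eqref{eq:shell} is
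summable over dyadic $R\ge1$. So the integrals are bounded, and very small
and very large $z$ contribute uniformly little. It follows that
$\int H_0J\,dz=\Tr(M(r,e)X)$ is bounded and continuous, and is the locally
uniform limit of $a_\eps$.

\medskip\noindent\textbf{Step 4: the case $\alpha=1$.}
Here $M$ is clearly bounded and continuous, and $\eps/\eta=1/|\ln\eps|$. We
split $\{|\eps z|<\rho\}$ into the shells $R/2<|z|<R$ with
$R=2^{-n}\rho/\eps\ge1$, $n\ge0$, and a ball of radius less than $1$. There
are $|\ln\eps|/\ln2+O(1)$ pieces, and each contributes $O(1)$ by Step~2.
Hence $a_\eps$ is bounded.

For each $L>1$, all but a bounded number of shells satisfy
$L\le R\le1/(L\eps)$. It therefore suffices to show that the integral on a
shell tends to $\ln2\,\Tr(MX)$ along any sequence for which $R\to\infty$,
$\eps R\to0$ and $(r,t,x)$ converges. With $z=Ry$, this integral is
\[
\int_{1/2<|y|<1}\Big\{RK_\eps(Ry)\,\frac{W(Ry)}{R^2}
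+D_eq\big(r+\ell(Ry)\big)\cdot Xy\Big\}J(y)\,dy .
\]
Since $\eps W(Ry)=o(R)$, we have $|r+\ell(Ry)|\to\infty$ for almost every
$y$. By Lemma~\ref{lem:q}, the second term contributes $o(1)$.

In the first term, $W(Ry)/R^2\to\frac12Xy\cdot y$ uniformly. Moreover
$RK_\eps(Ry)$ is $1+O(\eps R)$ times the derivative in the direction $e$ of
\[
y\mapsto\int_0^1q\big(r+R\,e\cdot y+\tau\eps W(Ry)\big)\,d\tau .
\]
This function increases in the direction $e$ and tends to $m_\pm$ where
$\pm e\cdot y>0$. Hence, on the unit ball, the positive measures
$RK_\eps(Ry)\,dy$ converge weakly to $m_+-m_-$ times the Lebesgue measure of
$e^\perp$. This limit gives no mass to the boundary of the shell, so the
integral tends to
\[
\frac{m_+-m_-}2\int_{e^\perp\cap\{1/2<|y|<1\}}(Xy\cdot y)\,J(y)\,dy
=\ln2\,\Tr(MX).
\]
This completes the proof of Lemma~\ref{lem:osc}, and with it that of
Theorem~\ref{thm:main}. \qed

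\appendix

\section{Link between \eqref{eq:gk} and the formulae of \cite{is}}

The mobility in \eqref{eq:gk} is that of \cite[(22)]{is}. Equation
\cite[(21)]{is} is written with a single projection $P_e$, but it prescribes
the same normal velocity $\mu\Tr(AD^2d)$ as \eqref{eq:amcm}. We compare the
matrices case by case.

If $\alpha=1$, then $A$ is one half of the matrix \cite[(25)]{is}. The factor
is that of Taylor's formula.

In the regular case, $A$ is one half of \cite[(26)]{is}, plus the terms
containing $D_eq$. These come from the quantity $R[T_q]$, which is discarded
in \cite[Lemma~5]{is} but is in general of order $\eps=\eta$. They vanish
when $q$ does not depend on $e$.

In the singular case with $\alpha>1$, polar coordinates give
\begin{align*}
\int v(e\cdot z)\,z\otimes z\,J\,dz
&=\frac{D^2h(e)}{\alpha(\alpha-1)}\int v(s)|s|^{1-\alpha}\,ds,\\
\int v(e\cdot z)\,z\,J\,dz
&=\frac{Dh(e)}\alpha\int v(s)\,s|s|^{-1-\alpha}\,ds .
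\end{align*}
The first identity shows that $D^2h$ is the matrix $A_g$ of \cite[(24)]{is}.
For a wave of the form $q_*(r/h(e)^{1/\alpha})$, as in
Remark~\ref{rem:exist}, we have $D_eq=-r\dot q\,P_eDh/(\alpha h)$. We insert
this in \eqref{eq:gk} and symmetrize in $r$ and $r+s$. Both terms of $A$ then
contain the factor
\[
\iint\dot q(r)\dot q(r+s)|s|^{1-\alpha}\,ds\,dr=\frac{\alpha(\alpha-1)}2E,
\quad E=\iint\frac{(q(r+s)-q(r))^2}{|s|^{1+\alpha}}\,ds\,dr,
\]
where we have integrated by parts twice in $s$. As quadratic forms on
$e^\perp$,
\[
A=\frac E4\Big\{A_g-\frac{\alpha-1}\alpha\,\frac{Dh\otimes Dh}h\Big\}
=\frac{\alpha E}4\,h^{1-1/\alpha}\,D^2\big(h^{1/\alpha}\big),
\]
whereas \cite[(23)]{is} reads $A=EA_g$. If $g\equiv1$, then $Dh$ is parallel
to $e$ and only the factor $1/4$ remains. For $g\equiv1$ and every
$\alpha\in[1,2)$, our constants are those of \cite[Theorem~1.3]{pv1}.

\end{document}
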